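\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\topic}[1]{\par\medskip\noindent\textsf{#1}\ }
\newcommand{\Problem}{\par\smallskip\noindent\textbf{Problem.}\ }

\begin{document}

\title{\bf Lattice-Ordered Polyhedra, Modularity,\\ and Planar Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polyhedron is lattice-ordered if the dominance order turns its points
into a lattice. Felsner and Knauer described the bounding hyperplanes under
the assumption that join and meet are the componentwise max and min
(D-polyhedra). We remove this assumption. We characterize all
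lattice-ordered polyhedra by their valid inequalities. The modular ones
turn out to be exactly the D-polyhedra with extra coordinates that are
monotone affine functions of the others. They can be recognized in
polynomial time, whereas recognizing lattice-ordered polytopes is
coNP-complete.

The role of modularity extends far beyond polyhedra. A convex subset of any
ordered vector space that is a modular lattice is distributive, and in the
Archimedean case it is a translate of a sublattice of a vector lattice.
Convexity can also be traded for continuity: every modular topological
lattice on a connected manifold is distributive. Gierz and Stralka had
proved this for the 3-cell. As an application we show that planarity is
necessary for the lattice on circulations found by Khuller, Naor and Klein.
\end{abstract}

\section{Introduction}\label{sec:intro}

Order $\R^n$ by \term{dominance}, that is, $x\le y$ if $x_i\le y_i$ for all
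$i$. We call a non-empty polyhedron $P\subseteq\R^n$
\term{lattice-ordered} if
\begin{center}
any two points $x,y\in P$ have a join $x\vee y$ and a meet $x\wedge y$ in
the poset $(P,\le)$.
\end{center}
If these are always the componentwise $\max(x,y)$ and $\min(x,y)$, then $P$
is a \term{D-polyhedron}. An inequality $\langle a,x\rangle\le\gamma$ is
\term{bimonotone} if $a$ has at most one positive and at most one negative
entry. Up to positive factors, these are the rows of the systems
$N_\Lambda^\top p\le c$ given by the generalized network matrices
of~\cite{FK}. The main theorem of that paper is the following.

\begin{fact}[Felsner and Knauer~\cite{FK}]\label{fact:FK}
A polyhedron is a D-polyhedron if and only if it is defined by finitely
many bimonotone inequalities.
\end{fact}

The same description was found by Veinott~\cite{Vei}. Queyranne and
Tardella~\cite{QT} extended it to closed convex sets, and Topkis~\cite{Top}
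gave a nonlinear version for arbitrary sublattices of $\R^n$. For later
work on D-polyhedra see~\cite{Kna,PS}. In all these characterizations the
lattice operations are prescribed in advance.

In~\cite{FK} D-polyhedra are identified with the polyhedra that are
distributive lattices in the dominance order. This is correct only if
`lattice' is read as `sublattice of $\R^n$'. The plane
$\{(p_1,p_2,p_1+p_2)\}$ is order-isomorphic to $\R^2$, but is closed under
neither max nor min. Linear subspaces of this kind are well understood
\cite{AAP,DKW}. Inequalities produce further examples, such as
\[
T=\{x\in[0,1]^3\mid x_1\le x_2+x_3\}.
\]
The join in $T$ is the maximum, and the meet is $(\min(m_1,m_2+m_3),m_2,m_3)$
with $m=\min(x,y)$. The points $x=(1,1,0)$ and $y=(1,0,1)$ have meet
$\mathbf 0$. Together with $(0,1,0)$ they generate a pentagon, so $T$ is
not modular. For $z=(0,1,1)$ we have $z\vee x=z\vee y\ne z\vee(x\wedge y)$,
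so $T$ is not semidistributive either.

In Section~\ref{sec:convex} we prove that a convex set which is a modular
lattice is distributive, and that in an Archimedean space its operations
are those of a vector lattice (Theorem~\ref{thm:convex}). The set need not
be closed or finite-dimensional.

Section~\ref{sec:geom} characterizes all lattice-ordered polyhedra
(Theorem~\ref{thm:split}). From this we derive our strengthening of
Fact~\ref{fact:FK}: the modular ones are, up to a permutation of
coordinates, exactly the sets
\[
\{(p,Mp+b)\mid N_\Lambda^\top p\le c\}\qquad\text{with } M\ge0,
\]
and every other one has an interval isomorphic to $T$ or to its dual
(Theorem~\ref{thm:main}). Unless $\mathrm P=\mathrm{NP}$, the general class
has no description that can be tested in polynomial time
(Theorem~\ref{thm:hard}).

In Section~\ref{sec:top} we ask of the lattice operations only that they
are continuous. Compact connected topological lattices in the plane are
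distributive~\cite{And}, and the 3-cell carries a non-modular
one~\cite{Edm}. Gierz and Stralka~\cite{GS} showed that modular lattices on
the 3-cell are distributive. This is the strongest result of its kind known
to us; see the survey~\cite{Tay}. We prove it for all connected manifolds
of any finite dimension (Theorem~\ref{thm:top}) and deduce a nonlinear form
of Fact~\ref{fact:FK}.

Section~\ref{sec:plan} gives the application to circulations, and
Section~\ref{sec:conc} lists what remains open. For standard facts on
lattices and on linear programming we refer to~\cite{Gra} and~\cite{Sch}.

\section{Convex Lattices}\label{sec:convex}

Let $V$ be a real vector space ordered by a pointed convex cone. It is
\term{Archimedean} if $e\ge0$ and $v\le te$ for all $0<t<1$ imply $v\le0$.
This holds for the dominance order and, more generally, whenever the cone is
closed. A \term{convex lattice} is a non-empty convex set $K\subseteq V$
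that is a lattice in the induced order. The symbols $\vee,\wedge$ refer to
$K$.

We constantly use that a convex combination of $x,y\in K$ lies below
$x\vee y$. Passing to $-K$ exchanges joins and meets, so every statement
has a dual.

\begin{lem}\label{lem:approx}
Let $K$ be a modular convex lattice, $x,y\in K$, $a=x\wedge y$ and
$b=x\vee y$. For $0<t<1$,
\[
(1-t)(x+y-2a)\le b-a\qquad\text{and}\qquad(1-t)(2b-x-y)\le b-a .
\]
\end{lem}
\begin{proof}
By duality it suffices to prove the first inequality. Translate so that
$a=0$. The point $z=t(1-t)(x+y)$ is a convex combination of $tx$ and
$(1-t)y$, so it lies in $K$. Moreover $z\le(1-t)(tx)+ty\le tx\vee y$, and
symmetrically $z\le x\vee ty$. Two applications of the modular law give
\[
z\le(tx\vee y)\wedge(x\vee ty)=tx\vee\bigl(y\wedge(x\vee ty)\bigr)
=tx\vee ty\vee(x\wedge y)=tx\vee ty\le tb .
\]
Divide by $t$.
\end{proof}

\begin{lem}\label{lem:lower}
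Let $V$ be Archimedean and $K$ a distributive convex lattice. Let
$x,y,p,q\in K$ and $a=x\wedge y$. If $p-q\le x-a$ and $p-q\le y-a$, then
$p\le q\vee a$.
\end{lem}
\begin{proof}
Again let $a=0$. For $0<t<1$ the point $t(1-t)p$ of $K$ satisfies
\[
t(1-t)p\le t(1-t)(q+x)\le(1-t)(tq)+tx\le tq\vee x ,
\]
and likewise with $y$ in place of $x$. By distributivity
$t(1-t)p\le tq\vee(x\wedge y)\le t(q\vee0)$. Thus
$p-(q\vee0)\le tp\le t(p\vee0)$ for all such $t$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:convex}
Every modular convex lattice is distributive. If $V$ is Archimedean, the
following are equivalent for a convex lattice $K\subseteq V$:
\begin{enumerate}
\item[(1)] $K$ is modular.
\item[(2)] $(x\vee y)+(x\wedge y)=x+y$ for all $x,y\in K$.
\item[(3)] The space $W=\operatorname{span}(K-K)$ is a vector lattice in the
induced order, and $K-x_0$ is a sublattice of $W$ for $x_0\in K$.
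\end{enumerate}
\end{theorem}
\begin{proof}
A modular lattice that is not distributive contains a diamond. So suppose
that $x,y,z\in K$ have pairwise meets $0$ and pairwise joins $b\neq0$.
Lemma~\ref{lem:approx} with $t=1/7$ places each of $x+y$, $x+z$, $y+z$
between $\frac56b$ and $\frac76b$. Hence
$2x=(x+y)+(x+z)-(y+z)\ge\frac12b$, and likewise $2y\ge\frac12b$. Since
$\frac14b\in K$, this contradicts $x\wedge y=0$.

``(1)$\Longrightarrow$(2)'': Apply the Archimedean property to both
inequalities of Lemma~\ref{lem:approx}.

``(2)$\Longrightarrow$(1)'': By (2) a point $x$ is determined by $y$,
$x\vee y$ and $x\wedge y$. So $K$ contains no pentagon.

``(3)$\Longrightarrow$(1)'': Vector lattices are distributive.

``(1)$\Longrightarrow$(3)'': We know that $K$ is distributive and satisfies
(2). Let $a=x\wedge y$ and $b=x\vee y$, and let $m\in\aff K$ be a lower
bound of $x$ and $y$. As $K$ is convex, $m-a=N(p-q)$ for some $p,q\in K$
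and $N\ge1$. Since $x-a$ and $y-a$ are non-negative, (2) gives
\[
p-q\le x-a=b-y\qquad\text{and}\qquad p-q\le y-a=b-x .
\]
Lemma~\ref{lem:lower} yields $p\le q\vee a\le q\vee b$, and its dual yields
$p\wedge b\le q$. Therefore
$p=p\wedge(q\vee b)=(p\wedge q)\vee(p\wedge b)\le q$, that is, $m\le a$.

So $x\wedge y$ is the infimum of $x,y$ in $\aff K$, and dually $x\vee y$ is
their supremum. Every $h\in W$ has the form $N(x-y)$ with $x,y\in K$ and
$N>0$. Then $N((x\wedge y)-y)$ is the infimum of $h$ and $0$ in $W$. Thus
$W$ is a vector lattice.
\end{proof}

\begin{rem}
The Archimedean hypothesis is needed for (2) and (3). Let $x\in\R^3$ be
non-negative if $x_2\ge0$ and $(x_1,x_3)$ is lexicographically
non-negative. The convex set $\{x\mid x_1>0\}\cup\{(0,t,t)\mid t\in\R\}$ is
isomorphic to a product of two chains. But $(1,0,0)$ and $(0,1,1)$ have
meet $\mathbf 0$ and join $(1,1,0)$.
\end{rem}

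\section{Geometric Characterization}\label{sec:geom}

We return to the dominance order. We first determine the affine hull of a
convex lattice. Then we describe the valid inequalities of a lattice-ordered
polyhedron, and finally we see what modularity adds.

\subsection{The Affine Hull}

We need Yudin's theorem (see~\cite{AT}): a finite-dimensional Archimedean
vector lattice has a basis in which its order is the dominance order. For
linear subspaces the next lemma is known~\cite{AAP}.

\begin{lem}\label{lem:hull}
Let $K\subseteq\R^n$ be a convex lattice of dimension $d$. After a
permutation of the coordinates, $\aff K=\{(p,Mp+b)\mid p\in\R^d\}$ for a
matrix $M\ge0$.
\end{lem}
\begin{proof}
Translate so that $0$ is in the relative interior of $K$, and let
$W=\aff K$. For $x,y\in W$ and small $t>0$ put $g(t)=t^{-1}(tx\vee ty)$.
This is an upper bound of $x$ and $y$. If $w\in W$ is any upper bound and
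$tw\in K$, then $g(t)\le w$. In particular $g(t)\le g(s)$ for $t<s$. So
$g(t)$ converges as $t\to0$, and the limit is the supremum of $x,y$ in $W$.

By Yudin's theorem there is a basis $\xi_1,\dots,\xi_d$ of the dual space of
$W$ such that $w\ge0$ if and only if all $\xi_k(w)\ge0$. By Farkas' lemma
the $\xi_k$ generate the same cone as the $n$ coordinate functions on $W$.
Hence each $\xi_k$ is a positive multiple of a coordinate, and all other
coordinates are non-negative combinations of these $d$.
\end{proof}

The projection $(p,Mp+b)\mapsto p$ is an order isomorphism from $K$ onto a
full-dimensional convex set in $\R^d$, which we call a \term{core} of $K$.
Theorem~\ref{thm:convex} now gives the following.

\begin{corollary}\label{cor:core}
A convex lattice in $\R^n$ is modular if and only if its core is closed
under componentwise max and min.
\end{corollary}

\subsection{Lattice-Ordered Polyhedra}

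For subsets $X,Y$ of $\R^n$ write $X\le Y$ if $x\le y$ for all $x\in X$ and
$y\in Y$. Such a pair \term{interpolates} in $P$ if $X\le\{z\}\le Y$ for
some $z\in P$. Here $X$ or $Y$ may be empty. The next lemma is a version of
the familiar Riesz interpolation criterion.

\begin{lem}\label{lem:riesz}
In a lattice-ordered polyhedron $P$ every pair $X\le Y$ of finite subsets
interpolates. Conversely, if all such pairs with $|X|,|Y|\le2$ interpolate
in a non-empty polyhedron $P$, then $P$ is lattice-ordered.
\end{lem}
\begin{proof}
For the first part take the join of $X$ or the meet of $Y$. For the
converse, the upper bounds of $x,y$ in $P$ form a non-empty closed set that
is bounded from below. Let $z$ be one with least coordinate sum. For any
upper bound $z'$, a point between $\{x,y\}$ and $\{z,z'\}$ must equal $z$.
Hence $z\le z'$. Meets are obtained dually.
\end{proof}

Call an affine function \term{monotone} if its linear coefficients are
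non-negative. A valid inequality $\langle a,x\rangle\le\gamma$ of $P$ with
$a\ne0$ \term{splits} if there are monotone affine functions $f_j$,
$j\in\supp(a)$, such that $\sum_ja_jf_j$ is the constant function $\gamma$
on $\R^n$, and all $x\in P$ satisfy
\[
x_j\le f_j(x)\ \text{ if }a_j>0,\qquad\qquad x_j\ge f_j(x)\ \text{ if }a_j<0 .
\]
For instance, the inequality $x_1-x_2-x_3\le0$ of $T$ splits with
$f_1=x_2+x_3$, $f_2=x_2$ and $f_3=x_3$.

\begin{theorem}\label{thm:split}
A non-empty polyhedron $P\subseteq\R^n$ is lattice-ordered if and only if
each of its valid inequalities with $a\neq0$ splits.
\end{theorem}
\begin{proof}
``$\Longleftarrow$'': Let $X\le Y$ be finite subsets of $P$, and suppose
that the box $B=\{z\in\R^n\mid X\le\{z\}\le Y\}$ misses $P$. Then some valid
inequality $\langle a,x\rangle\le\gamma$ is violated on all of $B$. Let $z$
minimize $\langle a,\cdot\rangle$ over $B$. If $a_j>0$, then $z_j=x_j$ for
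some $x\in X$, and so $z_j\le f_j(x)\le f_j(z)$. If $a_j<0$, then similarly
$z_j\ge f_j(z)$. Summing gives
$\langle a,z\rangle\le\sum_ja_jf_j(z)=\gamma$, a contradiction. Now apply
Lemma~\ref{lem:riesz}.

``$\Longrightarrow$'': Let $\langle a,x\rangle\le\gamma$ be valid, and put
$I=\{i\mid a_i>0\}$ and $J=\{k\mid a_k<0\}$. Consider the following linear
program, with one vector variable $x^j$ for each $j\in I\cup J$:
\[
\max\sum_ja_jx^j_j\qquad\text{subject to }\ x^j\in P\ \text{ and }\
x^i\le x^k\ \text{ for }i\in I,\ k\in J .
\]
It is feasible. For a feasible solution, Lemma~\ref{lem:riesz} provides a
$z\in P$ between the $x^i$ and the $x^k$. So the objective value is at most
$\langle a,z\rangle\le\gamma$. By duality there are vectors $w^{ik}\ge0$
such that
\[
\sum_ja_jx^j_j+\sum_{i\in I,\,k\in J}\langle w^{ik},x^k-x^i\rangle\le\gamma
\]
for \emph{all} choices of points $x^j\in P$. Put $w^i=\sum_kw^{ik}/a_i$ and
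$w^k=\sum_iw^{ik}/|a_k|$. Then $w^j\ge0$ and $\sum_ja_jw^j=0$, and the
left-hand side equals $\sum_ja_j(x^j_j-\langle w^j,x^j\rangle)$. The points
$x^j$ vary independently. Hence there are numbers $\gamma_j$ with sum
$\gamma$ such that $a_j(x_j-\langle w^j,x\rangle)\le\gamma_j$ on $P$. Take
$f_j=\langle w^j,\cdot\rangle+\gamma_j/a_j$.
\end{proof}

\begin{corollary}\label{cor:facet}
If $P$ is full-dimensional and lattice-ordered, then each facet normal has
exactly one positive entry or exactly one negative entry.
\end{corollary}
\begin{proof}
A splitting writes the facet inequality $\langle a,x\rangle\le\gamma$ as the
sum of the valid inequalities $a_j(x_j-f_j(x))\le0$. These are all tight on
the facet, so their normals are non-negative multiples of $a$. For some $j$
the multiple is positive. Then no $a_i$ with $i\ne j$ has the sign of
$a_j$.
\end{proof}

\subsection{Modular and Distributive Polyhedra}

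\begin{theorem}\label{thm:main}
For a non-empty polyhedron $P\subseteq\R^n$ with the dominance order the
following are equivalent:
\begin{enumerate}
\item[(1)] $P$ is a distributive lattice.
\item[(2)] $P$ is a modular lattice.
\item[(3)] $P$ is a semidistributive lattice.
\item[(4)] $P$ is a lattice, and none of its intervals is isomorphic to $T$
or to the dual $-T$.
\item[(5)] After a permutation of the coordinates,
$P=\{(p,Mp+b)\mid p\in Q\}$, where $M\ge0$ and $Q$ is a full-dimensional
polyhedron all of whose facet inequalities are bimonotone.
\end{enumerate}
\end{theorem}
\begin{proof}
Bimonotone halfspaces are closed under max and min, and in (5) the posets
$P$ and $Q$ are isomorphic. So (5) implies (1), which implies (2) and (3).
Each of these implies (4), because $T$ and $-T$ are neither modular nor
semidistributive.

``(4)$\Longrightarrow$(5)'': Let $Q$ be a core of $P$, and suppose that one
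of its facet inequalities is not bimonotone. By Corollary~\ref{cor:facet}
and duality we may assume that it reads
\[
p_1\le\gamma+\sum_{i\ge2}\lambda_ip_i\qquad\text{with all }\lambda_i\ge0
\text{ and }\lambda_2,\lambda_3>0 .
\]
Let $z$ be a relative interior point of the facet. Near $z$ all other facet
inequalities are strict. Hence for small $\varepsilon>0$ the interval of $Q$
between $z$ and $z+\varepsilon(1,1/\lambda_2,1/\lambda_3,0,\dots,0)$ is
\[
\{z+\varepsilon(t_1,t_2/\lambda_2,t_3/\lambda_3,0,\dots,0)\mid t\in T\}.
\]
This contradicts (4).
\end{proof}

The hypothesis (4) is the weakest possible among those inherited by
intervals, since $T$ and $-T$ themselves violate (5).

The theorem contains Fact~\ref{fact:FK}. Indeed, let $P$ be a D-polyhedron,
written as in (5), and let $p$ be an interior point of $Q$. Take the maximum
of the points of $P$ over $p+\varepsilon e_i$ and $p+\varepsilon e_k$, where
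$i\neq k$. It lies in $P$, so $\max(M_{ji},M_{jk})=M_{ji}+M_{jk}$ for all
$j$. Thus every row of $M$ has at most one non-zero entry, and the equations
of $P$ are bimonotone as well.

\begin{rem}
Semidistributivity does not suffice in Theorem~\ref{thm:convex}. The
continuous concave functions on $[0,1]$ form a convex lattice. The functions
$t$ and $1-t$ violate Theorem~\ref{thm:convex}(2), so it is not modular.
Suppose $f\wedge g=f\wedge h=k$. If $f(t)>k(t)$ with $0<t<1$, then $g=h=k$
near $t$, so a line supporting $k$ at $t$ dominates $g\vee h$. Hence
$f\wedge(g\vee h)=k$. Suppose $f\vee g=f\vee h=k$. The extreme points of the
hypograph of $k$ lie on the graphs of $\max(f,g)$ and $\max(f,h)$, hence on
that of $\max(f,\min(g,h))$. So $f\vee(g\wedge h)=k$, and the lattice is
semidistributive.
\end{rem}

\subsection{Recognition}

Theorem~\ref{thm:main} speaks about facets, while Theorem~\ref{thm:split}
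involves all valid inequalities. The next result explains the difference.

\begin{theorem}\label{thm:hard}
Let a polytope $P$ be given by a rational system of inequalities. One can
decide in polynomial time whether $P$ is a modular lattice. Deciding whether
$P$ is lattice-ordered is coNP-complete.
\end{theorem}
\begin{proof}
Compute $W=\operatorname{span}(P-P)$ and $d=\dim W$. As long as possible,
discard a coordinate which on $W$ is a non-negative combination of the other
remaining ones. If $P$ is lattice-ordered, then exactly $d$ coordinates
remain, by Lemma~\ref{lem:hull}. If $d$ remain, then $P$ is
order-isomorphic to its projection onto them. By Theorem~\ref{thm:main} we
only have to test whether the facet inequalities of this projection are
bimonotone. All these steps reduce to linear programming.

For membership in coNP fix $|X|,|Y|\le2$. The pairs $X\le Y$, viewed as
tuples of points of $P$, form a polytope with a description of polynomial
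size. Those that interpolate form a convex subset. So if $P$ is not
lattice-ordered, some vertex fails to interpolate. This vertex has
polynomial size, and its failure can be verified by linear programming.

For hardness let $\varphi$ be a 3-CNF formula in $r\ge2$ variables. We use
coordinates $p,q,x_0,\dots,x_r$, and a coordinate $y_\ell$ for each literal
$\ell$. The two that belong to the $k$th variable are written
$y_k,\bar y_k$. Define $P$ by
\begin{align}
&0\le p,q,y_\ell\le1,\qquad p,q\le\textstyle\sum_{\ell\in C}y_\ell
  \quad\text{for each clause }C,\label{eq:a}\\
&x_0\ge p+q,\qquad x_k\ge x_{k-1}+\max(y_k,\bar y_k)
  \quad\text{for }1\le k\le r,\label{eq:b}\\
&x_r\le\tfrac74+\textstyle\sum_k(y_k+\bar y_k).\label{eq:c}
\end{align}
From \eqref{eq:b} and \eqref{eq:c} we obtain, for $0\le j\le r$,
\begin{equation}\label{eq:d}
x_j\le h_j(y):=\tfrac74+\sum_{k\le j}(y_k+\bar y_k)+\sum_{k>j}\min(y_k,\bar y_k).
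\end{equation}
So $P$ is a polytope with least point $\mathbf0$. We claim that it is
lattice-ordered if and only if $\varphi$ is unsatisfiable.

Let $y$ be the $0/1$-vector of a satisfying assignment. With $x_k=k+1$ and
$(p,q)=(1,0)$ or $(0,1)$ we get two points of $P$. For each false literal
$\ell$, the point given by $y+e_\ell$, $p=q=1$ and $x_k=k+2$ is a common
upper bound in $P$. There are at least two false literals, so a join would
have literal part $y$ and $p=q=1$. Then \eqref{eq:b} gives $x_r\ge r+2$,
contrary to \eqref{eq:c}.

Now let $\varphi$ be unsatisfiable, and let $(p,q,x,y)$ be the componentwise
maximum of two points of $P$. It satisfies \eqref{eq:a} and \eqref{eq:d},
because the upper bounds there are monotone. It also satisfies
$p+q\le h_0(y)$. Indeed, if $p+q>\frac74$, then each clause has a literal
with $y_\ell>\frac7{24}>\frac14$. By unsatisfiability two such literals are
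complementary, whence $h_0(y)>2\ge p+q$. Define
\[
\hat x_0=\max(x_0,p+q),\qquad
\hat x_k=\max\bigl(x_k,\ \hat x_{k-1}+\max(y_k,\bar y_k)\bigr).
\]
Since $h_k=h_{k-1}+\max(y_k,\bar y_k)$, induction gives
$\hat x_k\le h_k(y)$. For $k=r$ this is \eqref{eq:c}. So $(p,q,\hat x,y)$
lies in $P$, and by \eqref{eq:b} it is the join of the two points. Their
lower bounds form a non-empty compact set closed under joins. Its element of
largest coordinate sum is their meet.
\end{proof}

\section{Continuous Lattice Structures}\label{sec:top}

So far the order was tied to the linear structure. We now give this up. A
\term{topological lattice} is a Hausdorff space with continuous lattice
operations. Manifolds may have a boundary, so every polyhedron is one.

Throughout the section $L$ is a path-connected modular topological lattice
that contains no topological $(n+1)$-cube and is \emph{not} distributive. We
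will find a point of $L$ near which $L$ has dimension $m$, and at which
three $m$-dimensional pages meet. That three pages contradict invariance of
domain is used in~\cite{Ber}. Our task is to find pages of the full local
dimension.

An interval $[p,q]$ of $L$ is the image of the retraction
$y\mapsto(y\vee p)\wedge q$, so it is closed and path-connected. If it is a
chain and $p<q$, each of its other points separates $p$ from $q$. An arc
from $p$ to $q$ therefore fills the chain and parametrizes it monotonically.

We use two standard properties of modular lattices~\cite{Gra}. First,
$z\mapsto z\vee p$ is an isomorphism $[p\wedge w,w]\to[p,p\vee w]$ with
inverse $z\mapsto z\wedge w$. Second, call $a_1,\dots,a_m>u$
\term{independent} over $u$ if $(a_1\vee\dots\vee a_{i-1})\wedge a_i=u$ for
all $i\geq2$. Then $(s_1,\dots,s_m)\mapsto\bigvee s_i$ is a lattice
embedding of $\prod[u,a_i]$ into $L$. We call its image the \term{box} of
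the $a_i$. The embedding is continuous and each factor contains an arc, so
$m\le n$.

\subsection{Books}

An \term{$m$-book}, $m\ge2$, consists of elements $a_1,\dots,a_m$
independent over some $u$, together with a common complement $c$ of $a_1$
and $a_2$ in $[u,a_1\vee a_2]$. It \term{spans} the interval $[u,v]$, where
$v=\bigvee a_i$. A diamond is a 2-book, so $L$ has one. A book has three
boxes, which belong to the independent families
\[
(a_1,a_2,a_3,\dots,a_m),\qquad(a_1,c,a_3,\dots,a_m),\qquad(c,a_2,a_3,\dots,a_m).
\]
The maps $\pi(s)=(s\vee c)\wedge a_2$ and $\delta(s)=(s\vee a_2)\wedge c$ are
isomorphisms from $[u,a_1]$ onto $[u,a_2]$ and $[u,c]$. The modular law
gives
\begin{equation}\label{eq:persp}
s\vee\pi(s)=s\vee\delta(s)=\pi(s)\vee\delta(s)=(s\vee c)\wedge(s\vee a_2).
\end{equation}
A tuple $s\in\prod[u,a_i]$ is on the \term{spine} if $s_2=\pi(s_1)$. We
write $s\ll t$ if $s_i<t_i$ for all $i$.

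\begin{lem}\label{lem:sub}
If $s\ll t$ are on the spine, then $[\bigvee s_i,\bigvee t_i]$ is spanned by
an $m$-book.
\end{lem}
\begin{proof}
By \eqref{eq:persp}, the point $x=\bigvee s_i$ lies in all three boxes, with
coordinates $(s_1,s_2,s_3,\dots)$, $(s_1,\delta(s_1),s_3,\dots)$ and
$(\delta(s_1),s_2,s_3,\dots)$. The first box shows that the elements
$x\vee t_i$ are independent over $x$. The other two show that
$x\vee\delta(t_1)$ meets $x\vee t_1$ and $x\vee t_2$ in $x$. By
\eqref{eq:persp} its join with either of them is $x\vee t_1\vee t_2$.
\end{proof}

From now on $m$ is the \emph{largest} number for which $L$ has an $m$-book,
and we fix such a book with the notation above.

\begin{lem}\label{lem:rigid}
Let $[p,q]$ be spanned by an $m$-book and let $w\in L$. If $w\wedge q=p$,
then $w=p$. If $w\vee p=q$, then $w=q$.
\end{lem}
\begin{proof}
If $w\wedge q=p$ and $w>p$, appending $w$ gives an $(m+1)$-book. If
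$w\vee p=q$, then $[p\wedge w,w]$ is isomorphic to $[p,q]$, so it is spanned
by an $m$-book. The first statement, applied to this interval and the
element $p$, gives $p=p\wedge w$. Hence $w=q$.
\end{proof}

\begin{lem}\label{lem:chain}
Each interval $[u,a_i]$ is a chain.
\end{lem}
\begin{proof}
As $[u,a_2]\cong[u,a_1]$, we may assume $i\ne2$. Suppose that
$r,r'\in[u,a_i]$ are incomparable. Choose $s\ll t$ on the spine with
$s_i=r\wedge r'$ and $t_i=r$. Put $p=\bigvee s_j$, $q=\bigvee t_j$ and
$w=p\vee r'$. In the first box we see that $w\wedge q=p$ and $w\ne p$. This
contradicts Lemmas~\ref{lem:sub} and~\ref{lem:rigid}.
\end{proof}

So the intervals $[u,a_i]$ are arcs. Choose tuples on the spine with
\[
(u,\dots,u)\ll s^-\ll s\ll s^+\ll(a_1,\dots,a_m),
\]
and let $x^-,x,x^+$ be the joins of the entries of $s^-,s,s^+$.

\begin{lem}\label{lem:nbhd}
The interval $[u,v]$ is a neighborhood of $x$ in $L$.
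\end{lem}
\begin{proof}
Put $a_i^*=\bigvee_{j\ne i}a_j$. The element $(y\wedge v)\vee a_i^*$ of the
chain $[a_i^*,v]\cong[u,a_i]$ depends continuously on $y\in L$. For $y=x$ it
is strictly below $s_i^+\vee a_i^*$. Hence all $y$ near $x$ satisfy
$y\wedge v\le\bigwedge_i(s_i^+\vee a_i^*)=x^+$. By modularity
$(y\vee x^+)\wedge v=x^+$. Lemmas~\ref{lem:sub} and~\ref{lem:rigid}, applied
to $[x^+,v]$, give $y\le x^+$.

Similarly, for $y$ near $x$ we have $(y\vee u)\wedge a_i\ge s_i^-$ for all
$i$, so $y\vee u\ge x^-$. By modularity $(y\wedge x^-)\vee u=x^-$. The same
two lemmas, applied to $[u,x^-]$, give $y\ge x^-$.
\end{proof}

\begin{lem}\label{lem:light}
The interval $[u,v]$ contains no topological ball of dimension greater than
$m$.
\end{lem}
\begin{proof}
Put $v_0=u$ and $v_i=a_1\vee\dots\vee a_i$. Each $[v_{i-1},v_i]\cong[u,a_i]$
is an arc. So $\Phi_i(y)=(y\wedge v_i)\vee v_{i-1}$ defines a continuous map
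$\Phi$ from $[u,v]$ to an $m$-cube. A continuous map between compact metric
spaces with totally disconnected fibers cannot lower the
dimension~\cite[Theorem~VI~7]{HW}. It therefore suffices to show that a
connected set $C$ on which $\Phi$ is constant has only one point.

We prove by induction on $i$ that $y\wedge v_i$ is constant on $C$. This is
clear for $i=0$, and the case $i=m$ is our claim. The set
$C_i=\{y\wedge v_i\mid y\in C\}$ is connected. On it
$\alpha=z\wedge v_{i-1}$ is constant by induction, and
$\beta=z\vee v_{i-1}$ is constant by assumption. For each $z\in C_i$ the map
$\rho(w)=w\vee v_{i-1}$ is an isomorphism from $[\alpha,z]$ onto the chain
$[v_{i-1},\beta]$.

Suppose $z_0,z_1\in C_i$ and $z_0\not\le z_1$. Then
$\sigma=\rho(z_0\wedge z_1)<\beta$. Write $z\sim z'$ if
$\rho(z\wedge z')>\sigma$. This relation on $C_i$ is reflexive and
symmetric. It is also transitive: $z\wedge z'$ and $z'\wedge z''$ lie in the
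chain $[\alpha,z']$, and the smaller one is below $z\wedge z''$. Its classes
are open by continuity, and $z_0\not\sim z_1$. This contradicts the
connectedness of $C_i$.
\end{proof}

\subsection{Modular Lattices on Manifolds}

\begin{theorem}\label{thm:top}
Every modular topological lattice on a connected manifold is distributive.
\end{theorem}
\begin{proof}
Let $L$ be a counterexample of dimension $n$. It satisfies our standing
assumptions, and $m\le n$. By Lemma~\ref{lem:nbhd} the interval $[u,v]$
contains an $n$-ball, so $m=n$ by Lemma~\ref{lem:light}.

The first box is then an embedded $n$-cube, and $x$ is an inner point of
this cube. By invariance of domain the box is a neighborhood of $x$. For
$s_1<t\le a_1$ put $y_t=x\vee\delta(t)$. As $t$ tends to $s_1$, the point
$y_t$ tends to $x$. The second and third box show that $y_t\ne x$ and that
$y_t\wedge a_i=s_i$ for all $i$. But every point $y$ of the first box equals
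$\bigvee_i(y\wedge a_i)$. So no $y_t$ lies in the first box, a
contradiction.
\end{proof}

The polytope $T$ shows that modularity is needed. Three triangles with a
common edge carry a modular, non-distributive topological
lattice~\cite{Ber}, so the manifold cannot be replaced by a simplicial
complex.

For polytopes we recover the shape of Fact~\ref{fact:FK}, with monotone
functions in place of the arc parameters. We use a theorem of Baker and
Stralka~\cite{BS}: a compact, connected, metrizable, distributive
topological lattice of breadth at most $n$ embeds in $[0,1]^n$ as a
topological lattice. The last step of the proof is due to Topkis~\cite{Top}.

\begin{corollary}\label{cor:top}
Every modular topological lattice on an $n$-dimensional polytope is
isomorphic, as a topological lattice, to
$\{p\in[0,1]^n\mid p_j\le\phi_{ij}(p_i)\text{ for all }i,j\}$ for some
non-decreasing functions $\phi_{ij}:[0,1]\to[-\infty,1]$.
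\end{corollary}
\begin{proof}
The lattice is distributive by Theorem~\ref{thm:top}. Suppose
$x_1\vee\dots\vee x_k$ is irredundant and $k\ge2$. The elements $u\vee x_i$
are independent over $u=\bigvee_{i\ne j}(x_i\wedge x_j)$, so $k\le n$. Thus
the breadth is at most $n$, and we may regard the lattice as a compact
sublattice $S$ of $[0,1]^n$. Put
$\phi_{ij}(t)=\sup\{y_j\mid y\in S,\ y_i\le t\}$. The points of $S$ satisfy
the inequalities. If $p$ satisfies them, choose $y^{ij}\in S$ with
$y^{ij}_i\le p_i$ and $y^{ij}_j\ge p_j$. Then
$p=\max_j\min_iy^{ij}\in S$.
\end{proof}

\begin{rem}
Wallace~\cite{Wal} asked whether a compact connected modular topological
lattice $L\subseteq\R^n$ is distributive if its boundary is a distributive
sublattice. The answer is yes. Maximal chains of $L$ are compact and have no
gaps, so they are arcs and $L$ is path-connected. If $L$ is not
distributive, the last paragraph of the proof of Theorem~\ref{thm:top} shows
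that $m<n$. By Lemmas~\ref{lem:nbhd} and~\ref{lem:light}, a neighborhood of
$x$ in $L$ then lies in the boundary. It contains diamonds by the proof of
Lemma~\ref{lem:sub}.
\end{rem}

\section{Planar Flow}\label{sec:plan}

Let $D=(V,A)$ be a digraph and $Z\subseteq\R^A$ its space of circulations.
For capacities $c_\ell\le c_u$ put
$F(c_\ell,c_u)=\{f\in Z\mid c_\ell\le f\le c_u\}$. A \term{cone order} on
$Z$ is an order given by a closed pointed convex cone. For planar $D$,
Khuller, Naor and Klein~\cite{KNK} obtained a distributive lattice from the
cone spanned by the bounded faces; see also~\cite{FK}. We show that for
non-planar $D$ no cone works.

\begin{theorem}\label{thm:plan}
The following are equivalent:
\begin{enumerate}
\item[(1)] $D$ is planar.
\item[(2)] Some cone order makes every non-empty $F(c_\ell,c_u)$ a
distributive lattice.
\item[(3)] Some cone order makes $F(-\mathbf1,\mathbf1)$ a modular lattice.
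\end{enumerate}
\end{theorem}
\begin{proof}
``(1)$\Longrightarrow$(2)'': This is the known direction. The
counterclockwise boundaries of the bounded faces form a basis of $Z$ in
which all capacity constraints are bimonotone.

Clearly (2) implies (3).

``(3)$\Longrightarrow$(1)'': The polytope $F=F(-\mathbf1,\mathbf1)$ is
full-dimensional in $Z$. By Theorem~\ref{thm:convex} and Yudin's theorem,
the order is the dominance order in some basis $z^1,\dots,z^d$ of $Z$. By
Theorem~\ref{thm:main} the facet inequalities of $F$ are bimonotone in this
basis.

Let $a$ be an arc that lies on a cycle of the underlying graph. Let $g$ be
the average of the signed incidence vectors of all cycles that use $a$
forwards. Then $g\in F$ and $g_a=1$. If $|g_b|=1$ for an arc $b\ne a$, then
$b$ lies on every cycle through $a$. So $\{a,b\}$ is a cut and $f_b=\pm f_a$
on $Z$. Thus all constraints that are tight at $g$ coincide on $Z$, and
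$f_a\le1$ defines a facet. It follows that $(z^1_a,\dots,z^d_a)$ has at most
one positive and at most one negative entry. For the other arcs this vector
is zero.

Write each $z^k$ as a positive combination of signed cycles whose signs agree
with those of $z^k$. Since the determinant is multilinear, we can choose one
cycle $C^k$ from each combination so that $C^1,\dots,C^d$ is again a basis
of $Z$. The matrix with rows $C^k$ has at most one $+1$ and at most one $-1$
in each column. So it is totally unimodular, and some $d\times d$ minor is
$\pm1$. Hence the $C^k$ form a basis of the binary cycle space in which every
edge occurs at most twice. By Mac Lane's criterion~\cite{Mac}, a graph with
such a basis is planar.
\end{proof}

The capacities in (3) matter, since other capacities can turn the flows of a
non-planar graph into an order polytope~\cite{MMS}. The generalized flows of
a breakeven digraph in the sense of~\cite{FK} become circulations after a
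positive rescaling of the arcs. So the equivalence of (1) and (2) holds for
them too.

\section{Conclusions and Open Questions}\label{sec:conc}

\topic{Order Theory:} For polyhedra, modularity and semidistributivity both
force the structure found by Felsner and Knauer. For general convex sets
modularity still forces distributivity, but semidistributivity does not. Our
counterexample is infinite-dimensional.
\Problem Is every semidistributive convex lattice in $\R^n$ distributive?

\topic{Topology:} Theorem~\ref{thm:top} settles the modular case on
manifolds. Without modularity we have no nonlinear counterpart of
Theorem~\ref{thm:split}.
\Problem Is every semidistributive topological lattice on a cell
distributive?

\topic{Optimization:} Lattice-ordered polytopes can be recognized in
polynomial time when the dimension is fixed, by checking the vertices used
in the proof of Theorem~\ref{thm:hard}. Our hardness proof uses an
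inequality with many variables.
\Problem Does recognition remain coNP-complete for full-dimensional
polytopes with at most three variables in each inequality?

\begin{thebibliography}{99}\small

\bibitem{AAP} Y.~A. Abramovich, C.~D. Aliprantis and I.~A. Polyrakis,
\emph{Lattice-subspaces and positive projections}, Proc. Roy. Irish Acad.
Sect.~A 94 (1994), 237--253.

\bibitem{AT} C.~D. Aliprantis and R.~Tourky, \emph{Cones and Duality},
Amer. Math. Soc., 2007.

\bibitem{And} L.~W. Anderson, \emph{On the distributivity and simple
connectivity of plane topological lattices}, Trans. Amer. Math. Soc. 91
(1959), 102--112.

\bibitem{BS} K.~A. Baker and A.~R. Stralka, \emph{Compact, distributive
lattices of finite breadth}, Pacific J. Math. 34 (1970), 311--320.

\bibitem{Ber} G.~M. Bergman, \emph{Simplicial complexes with lattice
structures}, Algebr. Geom. Topol. 17 (2017), 439--486.

\bibitem{DKW} J.~Del Valle, V.~Kreinovich and P.~J. Wojciechowski,
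\emph{Feasible algorithms for lattice and directed subspaces}, Technical
Report UTEP-CS-13-74, 2013.

\bibitem{Edm} D.~E. Edmondson, \emph{A nonmodular compact connected
topological lattice}, Proc. Amer. Math. Soc. 7 (1956), 1157--1158.

\bibitem{FK} S.~Felsner and K.~Knauer, \emph{Distributive lattices,
polyhedra, and generalized flows}, European J. Combin. 32 (2011), 45--59;
arXiv:0811.1541.

\bibitem{GS} G.~Gierz and A.~Stralka, \emph{Modular lattices on the 3-cell
are distributive}, Algebra Universalis 26 (1989), 1--6.

\bibitem{Gra} G.~Gr\"atzer, \emph{Lattice Theory: Foundation},
Birkh\"auser, 2011.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton
Univ. Press, 1941.

\bibitem{KNK} S.~Khuller, J.~Naor and P.~Klein, \emph{The lattice structure
of flow in planar graphs}, SIAM J. Discrete Math. 6 (1993), 477--490.

\bibitem{Kna} K.~Knauer, \emph{Lattices and Polyhedra from Graphs}, PhD
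thesis, TU Berlin, 2010.

\bibitem{Mac} S.~Mac Lane, \emph{A combinatorial condition for planar
graphs}, Fund. Math. 28 (1937), 22--32.

\bibitem{MMS} K.~M\'esz\'aros, A.~H. Morales and J.~Striker, \emph{On flow
polytopes, order polytopes, and certain faces of the alternating sign matrix
polytope}, arXiv:1510.03357.

\bibitem{PS} C.~Pegel and R.~Sanyal, \emph{On piecewise-linear
homeomorphisms between distributive and anti-blocking polyhedra},
arXiv:1911.12090.

\bibitem{QT} M.~Queyranne and F.~Tardella, \emph{Bimonotone linear
inequalities and sublattices of $\R^n$}, Linear Algebra Appl. 413 (2006),
100--120.

\bibitem{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming},
Wiley, 1986.

\bibitem{Tay} W.~Taylor, \emph{Classification of finite-dimensional compact
topological algebras, preliminary report}, arXiv:1402.3734.

\bibitem{Top} D.~M. Topkis, \emph{The structure of sublattices of the
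product of $n$ lattices}, Pacific J. Math. 65 (1976), 525--532.

\bibitem{Vei} A.~F. Veinott, Jr., \emph{Representation of general and
polyhedral subsemilattices and sublattices of product spaces}, Linear
Algebra Appl. 114/115 (1989), 681--704.

\bibitem{Wal} A.~D. Wallace, \emph{A problem on modular lattices} (Research
Problem 13), Bull. Amer. Math. Soc. 62 (1956).

\end{thebibliography}

\end{document}
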